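\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\de}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\D}{\mathbb D}
\newcommand{\Un}{\mathcal U}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\id}{{\sf id}}
\newcommand{\Aut}{{\sf Aut}}
\newcommand{\tr}{{\sf tr}\,}
\newcommand{\tG}{\tilde{G}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Relations versus free semigroups]{Relations versus free semigroups in the Loewner theory}
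\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that either the Herglotz vector field of an evolution
family of the unit disc has separated variables, or the
semigroup generated by the family contains a free semigroup of
rank two. This follows from a Tits alternative for arbitrary
univalent self-maps of the disc. The variables also separate
whenever the elements of the family satisfy a non-trivial
semigroup identity, and whenever the family is reversing. The
latter answers a question of Bracci, Contreras and
D\'{\i}az-Madrigal.
\end{abstract}

\maketitle

\section{Introduction}

Since Loewner's work of 1923 \cite{Loewner}, univalent functions
have been studied by placing them in the flow of a
time-dependent vector field. Bracci, Contreras and
D\'{\i}az-Madrigal \cite{BCM1} gave this method a general form,
which covers both its radial and its chordal version. In their
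setting the equation
\[
\frac{\de \vp_{s,t}(z)}{\de t}=G(\vp_{s,t}(z),t),\qquad \vp_{s,s}(z)=z,
\]
matches {\sl Herglotz vector fields} $G(z,t)$ with {\sl
evolution families} $(\vp_{s,t})$ of univalent self-maps of the
unit disc $\D$ (see Definitions \ref{DH} and \ref{DE}).

The equation can be integrated by means of a single K\"onigs
function when $G$ is {\sl splitting}, that is, of the form
$g(t)\tG(z)$. The main theorem of \cite{BCM} says that this
happens exactly when the family is {\sl commuting}: any two of
its elements satisfy the relation $xy=yx$. The same paper
introduces {\sl reversing} families, for which
$\vp_{s,t}=\vp_{s,u}\circ\vp_{u,t}$ whenever $s\leq u\leq t$. It
shows that they are commuting, except possibly when they contain
parabolic maps of positive hyperbolic step and $G$ is irregular
at the Denjoy-Wolff point, and it asks whether such exceptions
exist. We know of no answer in the literature. Commuting
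self-maps have since been described in detail through
simultaneous linearization, by Arosio and Bracci \cite{AB2} and
by Contreras, D\'{\i}az-Madrigal and Gumenyuk
\cite{CDG0}, \cite{CDG1}, \cite{CDG2}, following Cowen \cite{Cow2}.

Our purpose is to show that far weaker algebraic constraints
than commutativity force $G$ to split. A {\sl relation} between
two maps is an equality between two formally different
compositions of them, and its {\sl length} is the number of
factors on the longer side. Two maps which satisfy no relation
form a {\sl free pair}. We write $\la f,g\ra$ for the semigroup
generated by $f$ and $g$ under composition. Our main result
reads as follows.

\begin{theorem}\label{main}
For an evolution family $(\vp_{s,t})$ with Herglotz vector field
$G(z,t)$, the following are equivalent:
\begin{enumerate}
\item $G(z,t)$ is splitting;
\item $(\vp_{s,t})$ is commuting;
\item $(\vp_{s,t})$ is reversing;
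\item the semigroup generated by all the maps $\vp_{s,t}$
contains no free pair;
\item $\la\vp_{0,s},\vp_{0,t}\ra$ contains no free pair for a
dense set of $(s,t)\in[0,+\infty)^2$;
\item there exists $N$ such that any two elements of the family
satisfy some relation of length at most $N$, which may depend
on the two elements.
\end{enumerate}
\end{theorem}

The equivalence of (1) and (2) is the theorem of \cite{BCM},
which we use. It is clear that (2) implies (3), (4) and (6), and
that (4) implies (5). The converse implications are Theorems
\ref{revcom}, \ref{nofree} and \ref{short}. The first of them is
elementary and settles the question mentioned above. The second
rests on the following result, which involves no time parameter.

\begin{theorem}\label{tits}
Let $S$ be any semigroup, under composition, of univalent
self-maps of $\D$. Then $S$ contains no free pair if and only if
either $S$ is abelian, or $S$ is a group of automorphisms of
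$\D$ leaving a hyperbolic geodesic invariant.

In particular, two univalent self-maps of $\D$ which are not
both automorphisms either commute or generate a semigroup
containing a free pair.
\end{theorem}

Alternatives of this kind go back to Tits \cite{Tits} for linear
groups, and to Okni\'nski and Salwa \cite{OS} for linear
semigroups. For rational maps they are due to Bell, Huang, Peng
and Tucker \cite{BHPT} and, in a uniform version, to Beaumont
\cite{Beau}. For power series, and for entire maps with a common
fixed point, see \cite{JZ}, \cite{Pak}, \cite{CDM},
\cite{Hindes}. Those results depend on the algebraic nature of
the maps or on their expansions at a common fixed point. In
Theorem \ref{tits} the maps need have no common fixed point and
no regularity at the boundary.

Reversing families are treated in Section \ref{rever}, where we
also show that the reversing identity need only be checked at
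one point of the disc (Theorem \ref{onepoint}). Theorem
\ref{tits} is proved in Section \ref{semi} and applied to
evolution families in Section \ref{evol}. Section \ref{rela}
deals with condition (6). There we also prove that the bound $N$
can be dropped for families with a common fixed point in $\D$
(Theorem \ref{radial}), and that (4), (5) and (6) do not imply
(2) in dimension two.

\section{Preliminaries}\label{prel}

\subsection{Univalent self-maps}
Let $\Un$ be the set of univalent self-maps of $\D$, with the
topology of uniform convergence on compacta. Composition is
continuous in $\Un$. Factors can be cancelled on both sides:
$k\circ f=k\circ g$ gives $f=g$ by injectivity, and $f\circ
k=g\circ k$ gives $f=g$ by the identity principle.

An {\sl involution} is a map $k\neq\id$ with $k\circ k=\id$. An
element of $\Un\setminus\{\id\}$ of finite order is an elliptic
automorphism, so it has one fixed point in $\D$ and none on
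$\de\D$. The involutions in $\Un$ are the maps
$k(z)=(c-z)/(1-\overline{c}z)$, $c\in\D$, that is, the
hyperbolic rotations by the angle $\pi$. They satisfy
$k'(0)\in[-1,0)$. Two distinct involutions in $\Un$ have
distinct fixed points, and their composition is a hyperbolic
automorphism.

\subsection{Words and relations}
A {\sl word} is a finite, possibly empty, string of the letters
$x,y$. If $f,g$ are self-maps of a set, $w(f,g)$ is the
composition obtained from the word $w$ by substituting $f$ for
$x$ and $g$ for $y$. The empty word gives $\id$. A relation
between $f$ and $g$ is an equality $w_1(f,g)=w_2(f,g)$ with
$w_1\neq w_2$, and $\la f,g\ra$ is the set of all the maps
$w(f,g)$.

By a {\sl semigroup} we mean a set of maps closed under
composition. Adjoining the identity creates no free pair, and we
shall assume that semigroups contain it. This does not affect
Theorem \ref{tits}, whose proof shows that a non-abelian
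semigroup with no free pair contains an involution.

We need the classical ping-pong lemma.

\begin{lemma}\label{ping}
Two injective self-maps of a non-empty set $W$ with disjoint
images form a free pair.
\end{lemma}

\begin{proof}
Given a relation, cancel the longest common initial segment of
the two words. If both remaining words are non-empty, they begin
with different letters, and the corresponding maps have disjoint
images. If one is empty, the other gives a map which is not onto
$W$. In both cases the two maps are different.
\end{proof}

We shall also use the following consequence of \cite[Lemma
4.1]{Tits}.

\begin{lemma}\label{absval}
Let $K$ be a finitely generated field and let $\mu\in
K\setminus\{0\}$ not be a root of unity. Then $K$ carries an
absolute value $\|\cdot\|$ with $\|\mu\|\neq1$.
\end{lemma}

\subsection{Loewner theory}
A holomorphic function $X:\D\to\C$ is an {\sl infinitesimal
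generator} if all solutions of $\dot z=X(z)$ exist in $\D$ for
all positive times. Generators are linearized by their K\"onigs
functions (see \cite[Proposition 2.2]{BCM}):

\begin{proposition}\label{koenigs}
If $X\not\equiv0$ is an infinitesimal generator, there is a
univalent $h:\D\to\C$ such that either $h'X\equiv 1$, or $0\in
h(\D)$ and $h'X=ch$ for a constant $c\neq0$.
\end{proposition}

In the next definitions, taken from \cite{BCM1} and \cite{BCM},
the order $d\in[1,+\infty]$ is fixed. It will not be mentioned
in the statements.

\begin{definition}\label{DH}
A {\sl Herglotz vector field} is a function
$G:\D\times[0,+\infty)\to\C$, holomorphic in $z$ and measurable
in $t$, such that $G_t:=G(\cdot,t)$ is an infinitesimal
generator for almost every $t$, and $t\mapsto\max_K|G_t|$
belongs to $L^d_{\sf loc}([0,+\infty))$ for each compact
$K\subset\D$. It is {\sl splitting} if $G_t=g(t)\tG$ for almost
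every $t$, where $\tG$ is an infinitesimal generator and $g\in
L^d_{\sf loc}([0,+\infty),\C)$.
\end{definition}

\begin{definition}\label{DE}
An {\sl evolution family} consists of holomorphic self-maps
$\vp_{s,t}$ of $\D$, $0\leq s\leq t<+\infty$, with
$\vp_{s,s}=\id$ and $\vp_{s,t}=\vp_{u,t}\circ\vp_{s,u}$ for
$s\leq u\leq t$, such that for each $z\in\D$ and $T>0$ some
$k\in L^d([0,T])$ satisfies
\[
|\vp_{s,u}(z)-\vp_{s,t}(z)|\leq\int_u^t k(\xi)\,d\xi,\qquad 0\leq s\leq u\leq t\leq T.
\]
\end{definition}

We collect what we need from \cite{BCM1} and \cite{BCM}.

\begin{theorem}\label{known}
Let $(\vp_{s,t})$ be an evolution family.
\begin{enumerate}
\item {\rm(\cite{BCM1})} Each $\vp_{s,t}$ is univalent, and
$(s,t)\mapsto\vp_{s,t}\in\Un$ is continuous. There is a
Herglotz vector field $G$, unique up to a null set of times,
such that $\de_t\vp_{s,t}(z)=G(\vp_{s,t}(z),t)$ for all $z,s$
and almost every $t\geq s$.
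\item {\rm(\cite[Proposition 4.2]{BCM})} There is a null set
$M\subset[0,+\infty)$ such that, for $t\notin M$, $G_t$ is an
infinitesimal generator and
$(\vp_{t,t+\eps}-\id)/\eps\to G_t$ uniformly on compacta as
$\eps\to0^+$.
\item {\rm(\cite[Theorem 1.1]{BCM})} The family is commuting if
and only if $G$ is splitting.
\end{enumerate}
\end{theorem}

\section{Reversing evolution families}\label{rever}

The approach to reversing families in \cite{BCM} goes through
the commutativity of centralizers, which may fail for parabolic
maps of positive hyperbolic step. It can be replaced by
cancellation.

\begin{lemma}\label{cancel}
Let $(\vp_{s,t})$ be an evolution family. If the maps
$\vp_{0,t}$, $t\geq0$, commute with each other, then the family
is commuting.
\end{lemma}

\begin{proof}
Suppose that $k\in\Un$ commutes with every $\vp_{0,t}$. For
$s\leq t$,
\[
k\circ\vp_{s,t}\circ\vp_{0,s}=\vp_{0,t}\circ k
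=\vp_{s,t}\circ\vp_{0,s}\circ k=\vp_{s,t}\circ k\circ\vp_{0,s}.
\]
Cancelling $\vp_{0,s}$, we see that $k$ commutes with every
$\vp_{s,t}$. Taking $k=\vp_{0,r}$, we find that each $\vp_{u,v}$
commutes with every $\vp_{0,r}$. We may therefore take
$k=\vp_{u,v}$, which proves the lemma.
\end{proof}

\begin{theorem}\label{revcom}
If an evolution family satisfies
$\vp_{0,t}=\vp_{0,s}\circ\vp_{s,t}$ for all $0\leq s\leq t$,
then it is commuting. In particular, every reversing evolution
family is commuting.
\end{theorem}

\begin{proof}
The map $\vp_{0,s}$ commutes with $\vp_{s,t}$, hence with
$\vp_{0,t}=\vp_{s,t}\circ\vp_{0,s}$. Apply Lemma \ref{cancel}.
\end{proof}

At a common fixed point of the family the reversing identity
holds trivially. At any other point it already implies that the
vector field splits:

\begin{theorem}\label{onepoint}
Let $(\vp_{s,t})$ be an evolution family and let $z_0\in\D$ be a
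point which is not fixed by all its elements. If
\begin{equation}\label{op}
\vp_{s,u}(\vp_{u,t}(z_0))=\vp_{s,t}(z_0),\qquad 0\leq s\leq u\leq t,
\end{equation}
then the family is commuting.
\end{theorem}

\begin{proof}
Let $J$ be the set of those $u\geq0$ for which the curve
$t\mapsto\vp_{u,t}(z_0)$, $t\geq u$, is not constant. By
assumption $J\neq\emptyset$. If $u\notin J$ and $u\leq v\leq t$,
then $\vp_{v,t}(z_0)=\vp_{v,t}(\vp_{u,v}(z_0))=z_0$, so
$v\notin J$. By continuity, $J=[0,T)$ for some
$T\in(0,+\infty]$.

For $r\leq u\leq t$, three applications of \eqref{op} give
\[
(\vp_{0,r}\circ\vp_{r,u})(\vp_{u,t}(z_0))=\vp_{0,r}(\vp_{r,t}(z_0))
=\vp_{0,t}(z_0)=\vp_{0,u}(\vp_{u,t}(z_0)).
\]
If $u<T$, the maps $\vp_{0,r}\circ\vp_{r,u}$ and $\vp_{0,u}$
thus agree on a non-constant curve, and hence on $\D$. It
follows that the maps $\vp_{0,u}$, $u<T$, commute with each
other. When $T=+\infty$ we conclude by Lemma \ref{cancel}.

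Let $T<+\infty$. The curve $\gamma(s):=\vp_{s,T}(z_0)$, $0\leq
s\leq T$, is not constant. Otherwise
$\vp_{s,T}(\vp_{0,s}(z_0))=z_0=\vp_{s,T}(z_0)$, so that
$\vp_{0,s}(z_0)=z_0$ for $s\leq T$ and then for all $s$, whereas
$0\in J$. For $t\geq T$, \eqref{op} yields
\[
\vp_{T,t}(\gamma(s))=\vp_{s,t}(z_0)=\vp_{s,T}(\vp_{T,t}(z_0))=\gamma(s).
\]
Hence $\vp_{T,t}=\id$ and
$\vp_{0,t}=\vp_{0,T}=\lim_{u\to T^-}\vp_{0,u}$. So Lemma
\ref{cancel} applies again.
\end{proof}

\section{Semigroups without free pairs}\label{semi}

In this section we prove Theorem \ref{tits}. The absence of free
pairs provides common multiples, and these suffice to conjugate
the whole semigroup to a semigroup of M\"obius transformations.
The first step is well known (see, for instance, \cite[Lemma
2.1]{Pak}).

\begin{lemma}\label{ore}
A semigroup $S\subset\Un$ with no free pair satisfies the Ore
condition: for all $f,g\in S$ there are $\alpha,\beta\in S$ with
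$\alpha\circ f=\beta\circ g$.
\end{lemma}

\begin{proof}
Take a relation between $f$ and $g$, and cancel the longest
common final segment of the two words. If both remaining words
are non-empty, they end with different letters and we are done.
Otherwise, after possibly exchanging $f$ and $g$, we have
$k\circ f=\id$ for some $k\in S$. Then we take $\alpha=g\circ k$
and $\beta=\id$.
\end{proof}

Models built as direct limits are due to Cowen \cite{Cow1} for
one map; see \cite{AB1} for a general treatment and \cite{AB2}
for commuting maps. We show that the Ore condition can take the
place of commutativity in this construction.

\begin{proposition}\label{model}
Let $S\subset\Un$ be a countable semigroup satisfying the Ore
condition. Then there are $\Omega\in\{\D,\C\}$, a univalent map
$h:\D\to\Omega$ and an injective homomorphism $S\ni f\mapsto
A_f\in\Aut(\Omega)$ such that $h\circ f=A_f\circ h$ for all
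$f\in S$.
\end{proposition}

\begin{proof}
Write $f\preceq g$ if $g=\gamma\circ f$ for some $\gamma\in S$.
This relation is reflexive and transitive, and by the Ore
condition any two elements have a common upper bound. As $S$ is
countable, there is a sequence $\id=F_0\preceq F_1\preceq\cdots$
which is {\sl cofinal}: each $g\in S$ satisfies $g\preceq F_n$
for some $n$. Write $F_n=\alpha_n\circ F_{n-1}$ with
$\alpha_n\in S$.

Let $\Omega$ be the quotient of $\D\times\{0,1,2,\ldots\}$ by
the identifications $(z,n-1)\sim(\alpha_n(z),n)$, and let
$k_n(z)$ be the class of $(z,n)$. Since the $\alpha_n$ are
univalent, the maps $k_n:\D\to\Omega$ are injective, and their
inverses form a holomorphic atlas. Moreover
$k_n\circ\alpha_n=k_{n-1}$. Thus $\Omega$ is the increasing
union of the open discs $k_n(\D)$, and each compact subset lies
in one of them. So $\Omega$ is a Hausdorff, simply connected,
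non-compact Riemann surface. By the uniformization theorem we
may identify it with $\D$ or $\C$. Set $h:=k_0$, and note that
$k_n\circ F_n=h$.

Given $g\in S$, choose $n$ and $\gamma\in S$ with
$F_n=\gamma\circ g$, and set $h_g:=k_n\circ\gamma$. Then
$h_g:\D\to\Omega$ is univalent and
\begin{equation}\label{hg}
h_g\circ g=h.
\end{equation}
By the identity principle, \eqref{hg} determines $h_g$. In
particular $h_{F_n}=k_n$, and $h_{\gamma\circ g}\circ\gamma=h_g$
for all $\gamma,g\in S$. Hence the domains $\Omega_g:=h_g(\D)$
increase with $g$ with respect to $\preceq$, contain $h(\D)$,
and cover $\Omega$.

Fix $f\in S$. The sequence $(F_n\circ f)$ is increasing. It is
also cofinal: given $g\in S$, the Ore condition gives $\beta\in
S$ with $g\preceq\beta\circ f$, and $\beta\preceq F_n$ implies
$\beta\circ f\preceq F_n\circ f$. Therefore both
$(\Omega_{F_n\circ f})$ and $(\Omega_{F_n})$ are increasing
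sequences of domains with union $\Omega$. Consider the
biholomorphisms
\[
B_n:=h_{F_n}\circ h_{F_n\circ f}^{-1}:\Omega_{F_n\circ f}\to\Omega_{F_n}.
\]
By \eqref{hg}, $B_n\circ h=h_{F_n}\circ F_n\circ f=h\circ f$. So
all the $B_n$ agree on $h(\D)$, and $B_{n+1}$ extends $B_n$.
Together they define $A_f\in\Aut(\Omega)$ with $A_f\circ
h=h\circ f$.

Finally, $A_f\circ A_g$ and $A_{f\circ g}$ agree on $h(\D)$, and
therefore on $\Omega$. Since $h$ is injective, $A_f$ determines
$f$.
\end{proof}

The next lemma is an explicit form, for M\"obius
transformations, of the alternative for linear semigroups
\cite{OS}. We include a proof, which follows the method of
\cite{Tits}. Call a M\"obius transformation of the Riemann
sphere {\sl axial} if it has infinite order and two distinct
fixed points. Any other M\"obius transformation is parabolic or
has finite order.

\begin{lemma}\label{mob}
Let $\Sigma$ be a semigroup of M\"obius transformations with no
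free pair.
\begin{enumerate}
\item If $C\in\Sigma$ is axial, every element of $\Sigma$
permutes the two fixed points of $C$.
\item If $\Sigma$ has no axial element and $C\in\Sigma$ is
parabolic, every element of $\Sigma$ fixes the fixed point of
$C$.
\item If $A,B\in\Sigma$ do not commute, at least two of $A$,
$B$, $A\circ B$ have finite order. If moreover $\Sigma$ has an
axial element, two of them are involutions.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) After a conjugation, $C(z)=\mu z$, where $\mu$ is not a root
of unity. Let $D\in\Sigma$ and let $K\subset\C$ be the field
generated by $\mu$ and the coefficients of $D$. Take an absolute
value on $K$ as in Lemma \ref{absval}. Conjugating by $1/z$ if
necessary, we may assume that $\|\mu\|<1$.

Let $E$ be $D$ or $D\circ D$, and suppose that
$e:=E(0)\notin\{0,\infty\}$. The open balls $U,V\subset K$ of
radius $\|e\|/2$ centered at $0$ and $e$ are disjoint, and
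$W:=U\cup V$ is bounded. Since $E$ is continuous at $0$ for
$\|\cdot\|$, for large $n$ we have
\[
C^{\circ n}(W)\subset U,\qquad (E\circ C^{\circ n})(W)\subset V.
\]
By Lemma \ref{ping}, $\Sigma$ contains a free pair, which is
excluded. Hence $D(0)$ and $D(D(0))$ belong to $\{0,\infty\}$.

The inverses of the elements of $\Sigma$ also form a semigroup
with no free pair, and in the coordinate $1/z$ the map $C^{-1}$
is the multiplication by $\mu$. So the same argument gives
$D^{-1}(\infty)\in\{0,\infty\}$. If $D(0)=0$, this forces
$D(\infty)=\infty$. If $D(0)=\infty$, then $D(\infty)=D(D(0))$
must be $0$.

(2) We may assume $C(z)=z+1$. Let $D(z)=(az+b)/(cz+d)$ belong to
$\Sigma$, with $ad-bc=1$. For each $n\geq0$ the map $C^{\circ
n}\circ D$ is parabolic or of finite order, so its trace
$a+d+nc$ has modulus at most $2$. Hence $c=0$.

(3) If $\Sigma$ has an axial element, by (1) we may assume that
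all its elements have the form $cz$ or $c/z$. The maps $A$ and
$B$ are not both of the first form. So exactly two of $A$, $B$,
$A\circ B$ are of the second form, and these are involutions.

If $\Sigma$ has a parabolic element but no axial one, by (2) we
may assume that it consists of affine maps. Those which are not
translations have two fixed points on the sphere, so they have
finite order. At most one of $A$, $B$, $A\circ B$ is a
translation, for otherwise all three would be, and $A,B$ would
commute.

In the remaining case every element of $\Sigma$ has finite
order.
\end{proof}

We can now settle the case of two generators.

\begin{theorem}\label{two}
Let $f,g\in\Un$. Then $\la f,g\ra$ contains no free pair if and
only if $f$ and $g$ commute or two of the maps $f$, $g$, $f\circ
g$ are involutions.
\end{theorem}

\begin{proof}
If two of the three maps are involutions, then $f,g$ lie in the
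group generated by these involutions, which has a cyclic
subgroup of index at most two. Any two elements of $\la f,g\ra$
then satisfy $xxyy=yyxx$. So the condition is sufficient.

Conversely, assume that $S:=\la f,g\ra$ has no free pair and
that $f,g$ do not commute. Then none of $f$, $g$, $f\circ g$ is
the identity. By Lemma \ref{ore} and Proposition \ref{model},
$S$ is isomorphic to a semigroup of M\"obius transformations. By
Lemma \ref{mob}.(3), two of $f$, $g$, $f\circ g$ have finite
order. These two are invertible in $S$, and hence so is the
third. Therefore $S$ is a subgroup of $\Aut(\D)$, and Lemma
\ref{mob} applies to $S$ itself. By part (3) of that lemma, it
remains to show that $S$ has an axial element.

Suppose it has none. If $S$ contained a parabolic automorphism,
by Lemma \ref{mob}.(2) all elements of $S$ would fix a point of
$\de\D$. This is impossible, because $S\setminus\{\id\}$ has
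elements of finite order. Hence all elements of $S$ have finite
order. After a conjugation in $\Aut(\D)$,
\[
f(z)=e^{2i\theta}z,\qquad g(z)=\frac{az+b}{\overline{b}z+\overline{a}},\qquad |a|^2-|b|^2=1,
\]
where $\sin\theta\neq0$ and $b\neq0$ since $f,g$ do not commute.
The element $f\circ g\circ f^{-1}\circ g^{-1}$ of $S$ has trace
\[
2|a|^2-2|b|^2\cos2\theta=2+4|b|^2\sin^2\theta>2.
\]
Thus it has infinite order, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tits}]
An abelian semigroup has no free pair. In a group of
automorphisms preserving a geodesic, all squares fix both
endpoints of the geodesic and hence commute. So such a group has
no free pair either.

Now let $S$ have no free pair, and suppose that $f,g\in S$ do
not commute. By Theorem \ref{two}, any two non-commuting
elements of $S$ are invertible in $S$. Let $k\in S$. If $k$ does
not commute with $f$, it is invertible in $S$. If it does, then
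$k\circ g$ does not commute with $f$, by cancellation, and
$k=(k\circ g)\circ g^{-1}$ is again invertible in $S$. Thus $S$
is a subgroup of $\Aut(\D)$.

Two of $f$, $g$, $f\circ g$ are involutions. They are distinct,
because the group they generate is not abelian. Their
composition is a hyperbolic automorphism in $S$. By Lemma
\ref{mob}.(1), $S$ permutes its two fixed points, and so it
preserves the geodesic joining them.
\end{proof}

\begin{example}
On the upper half-plane, the maps $-1/z$ and $-2/z$ generate a
non-abelian group with no free pair, so the second case of
Theorem \ref{tits} occurs. The maps $f(z)=2z$ and $g(z)=z+i$
satisfy $f\circ g=g\circ g\circ f$ and do not commute, so the
free pair given by the theorem need not be the pair of
generators. Univalence cannot be omitted: the self-maps $z^2$
and $-z^2$ of $\D$ do not commute, but all their compositions
have the form $\pm z^{2^n}$, and any two of these satisfy
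$xxy=xyx$.
\end{example}

\section{Evolution families without free pairs}\label{evol}

To apply the previous results to an evolution family, we have to
rule out the exceptional pairs of Theorem \ref{two}. This is a
matter of connectedness.

\begin{proposition}\label{conn}
Let $\mathcal X\subset\Un$ be a connected set containing $\id$.
If $\la f,g\ra$ contains no free pair for all $f,g\in\mathcal
X$, then any two elements of $\mathcal X$ commute.
\end{proposition}

\begin{proof}
We first show that a map $k\in\mathcal X$ with $k\circ k\neq\id$
commutes with all of $\mathcal X$. If $g\in\mathcal X$ does not
commute with $k$, then $g$ and $k\circ g$ are involutions by
Theorem \ref{two}, whence $k\circ g\circ k=g$. So $\mathcal X$
is covered by the closed sets
\[
\{g\in\Un: k\circ g=g\circ k\},\qquad \{g\in\Un: k\circ g\circ k=g\}.
\]
They are disjoint, since a common element would satisfy $k\circ
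k\circ g=g$. The first one contains $\id$, and therefore it
contains $\mathcal X$.

Suppose now that $f,g\in\mathcal X$ do not commute. By what we
have just seen they are distinct involutions, so they have
distinct fixed points in $\D$. There exists $k\in\mathcal X$
with $k\circ k\neq\id$. Indeed, otherwise the continuous
function $k\mapsto k'(0)$ would send $\mathcal X$ into
$\{1\}\cup[-1,0)$ and take values in both parts. Such a $k$
commutes with $f$ and $g$, so it fixes the fixed point of each.
By the Schwarz lemma $k=\id$, a contradiction.
\end{proof}

\begin{theorem}\label{nofree}
Let $(\vp_{s,t})$ be an evolution family with Herglotz vector
field $G(z,t)$. If $\la\vp_{0,s},\vp_{0,t}\ra$ contains no free
pair for a dense set of $(s,t)\in[0,+\infty)^2$, then the family
is commuting and $G(z,t)$ is splitting.
\end{theorem}

\begin{proof}
If one of $f$, $g$, $f\circ g$ is the identity, then $f$ and $g$
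commute. Thus, by Theorem \ref{two}, $\la f,g\ra$ has no free
pair exactly when $f\circ g=g\circ f$ or two of the maps
$f^{\circ2}$, $g^{\circ2}$, $(f\circ g)^{\circ2}$ equal $\id$.
This condition is closed in $\Un\times\Un$. Since
$t\mapsto\vp_{0,t}$ is continuous, the hypothesis holds for all
$(s,t)$. Proposition \ref{conn} applies to $\mathcal
X=\{\vp_{0,t}:t\geq0\}$, and we conclude by Lemma \ref{cancel}
and Theorem \ref{known}.(3).
\end{proof}

As a consequence, splitting can be detected by counting.

\begin{corollary}
Let $\nu_{s,t}(n)$ be the number of distinct maps
$w(\vp_{0,s},\vp_{0,t})$, where $w$ has at most $n$ letters. If
$G(z,t)$ is splitting, then $\nu_{s,t}(n)\leq(n+1)(n+2)/2$ for
all $s,t,n$. Otherwise $\nu_{s,t}(n)$ grows exponentially in $n$
for all $(s,t)$ in a non-empty open set.
\end{corollary}

\begin{proof}
The first bound holds for any two commuting maps. If $G(z,t)$ is
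not splitting, Theorem \ref{nofree} gives a non-empty open set
of $(s,t)$ for which $\la\vp_{0,s},\vp_{0,t}\ra$ contains a free
pair. If that pair is given by words with at most $L$ letters,
then $\nu_{s,t}(nL)\geq2^n$.
\end{proof}

\section{Evolution families satisfying relations}\label{rela}

Condition (6) of Theorem \ref{main} concerns only the elements
of the family and not their compositions, so Lemma \ref{ore} is
not available. Instead, we differentiate the relations.

For $a\in\Un$ and holomorphic vector fields $X,Y:\D\to\C$, set
\[
a^*Y:=\frac{Y\circ a}{a'},\qquad L_XY:=XY'-X'Y.
\]
Both operations are linear in $Y$ and compatible with
holomorphic changes of coordinate, and $(a^{\circ
n})^*=(a^*)^n$.

Let $w$ be a word with $n=n(w)$ letters $x$ and $q$ letters $y$.
Number the letters $y$ from right to left, and let $e_j$ be the
number of letters $x$ to the right of the $j$-th one. Put
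\[
P_w(T):=\sum_{j=1}^qT^{e_j}.
\]
Since $e_1\leq\cdots\leq e_q$, the word $w$ is determined by
$n(w)$ and $P_w$.

\begin{lemma}\label{poly}
Let $(\vp_{s,t})$ satisfy condition {\rm(6)} of Theorem
\ref{main}, and let $M$ be as in Theorem \ref{known}. Then there
are a non-zero polynomial $P$ and an integer $m\geq0$ such that
\begin{align}
P(\vp_{s,t}^*)\,G_u&=0&&\text{for all $s\leq t$ and $u\notin M$},\label{P}\\
(L_{G_s})^m\,G_u&=0&&\text{for all $s,u\notin M$}.\label{engel}
\end{align}
\end{lemma}

\begin{proof}
To each pair of distinct words $w_1,w_2$ with at most $N$
letters we attach a non-zero polynomial. It is
$T^{n(w_1)}-T^{n(w_2)}$ if $n(w_1)\neq n(w_2)$, and
$P_{w_1}-P_{w_2}$ otherwise. Let $P$ be the product of these
finitely many polynomials.

Fix $a:=\vp_{s,t}$ and $u\notin M$. Then
$b_\eps:=\vp_{u,u+\eps}=\id+\eps G_u+o(\eps)$ as $\eps\to0^+$.
Here and below, expansions and limits are uniform on compacta.
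For every word $w$, with $n=n(w)$,
\begin{equation}\label{exp}
w(a,b_\eps)=a^{\circ n}+\eps\,(a^{\circ n})'\,P_w(a^*)G_u+o(\eps).
\end{equation}
This follows by induction, adding letters on the left. A letter
$x$ raises $n$ by one and multiplies the coefficient of $\eps$
by $a'\circ a^{\circ n}$. A letter $y$ adds to that coefficient
the term $G_u\circ a^{\circ n}=(a^{\circ n})'(a^*)^nG_u$.

There are finitely many pairs of words with at most $N$ letters.
So a single relation $w_1(a,b_\eps)=w_2(a,b_\eps)$ of length at
most $N$ holds along a sequence $\eps\to0^+$. If $n(w_1)\neq
n(w_2)$, the leading terms in \eqref{exp} give
$(a^*)^{n(w_1)}=(a^*)^{n(w_2)}$. If $n(w_1)=n(w_2)$, the
coefficients of $\eps$ give $(P_{w_1}-P_{w_2})(a^*)G_u=0$. In
both cases \eqref{P} follows.

Now write $P(T)=Q(T)(T-1)^m$ with $Q(1)\neq0$. Let $s\notin M$
and $a_\eps:=\vp_{s,s+\eps}$. If $Y_\eps\to Y$ are holomorphic
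vector fields, then $a_\eps^*Y_\eps\to Y$ and
\[
\frac{a_\eps^*Y_\eps-Y_\eps}{\eps}
=\frac1{a_\eps'}\left(\frac{Y_\eps\circ a_\eps-Y_\eps}{\eps}-\frac{a_\eps'-1}{\eps}\,Y_\eps\right)
\longrightarrow G_sY'-G_s'Y.
\]
Applying these two facts repeatedly, we obtain
\[
0=\eps^{-m}P(a_\eps^*)G_u\longrightarrow Q(1)(L_{G_s})^mG_u,
\]
which is \eqref{engel}.
\end{proof}

The identity \eqref{engel} does not by itself imply splitting:
it holds, with $m=3$, whenever every $G_t$ generates a group of
parabolic automorphisms. It does reduce the problem to a Riccati
equation, to which we then apply \eqref{P}.

\begin{theorem}\label{short}
Let $(\vp_{s,t})$ be an evolution family with Herglotz vector
field $G(z,t)$. Suppose that, for some $N$, any two elements of
the family satisfy a relation of length at most $N$. Then
$G(z,t)$ is splitting.
\end{theorem}

\begin{proof}
Let $P$ and $m$ be as in Lemma \ref{poly}, and let $\mathcal V$
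be the complex linear span of $\{G_u:u\notin M\}$. If $\mathcal
V=\{0\}$ there is nothing to prove. Otherwise fix $r\notin M$
and $z_1\in\D$ with $G_r(z_1)\neq0$. If $\dim\mathcal V=1$, then
$G_u=g(u)G_r$ for $u\notin M$, where $g(u)=G(z_1,u)/G_r(z_1)$ is
in $L^d_{\sf loc}$, and $G$ is splitting. So we assume
$\dim\mathcal V\geq2$.

Let $h$ be given by Proposition \ref{koenigs} for $X=G_r$. In
the coordinate $\zeta=h(z)$ the field $G_u$ becomes
$p_u:=(h'G_u)\circ h^{-1}$.

\smallskip
\noindent{\bf Claim.} For $u\notin M$, $p_u$ is a polynomial of
degree at most two.
\smallskip

Suppose first that $p_r(\zeta)=c\zeta$ and $0\in h(\D)$. Then
$L_{p_r}$ multiplies the $j$-th Taylor coefficient at $0$ by
$c(j-1)$. By \eqref{engel} every $p_u$, $u\notin M$, is a
multiple of $\zeta$, contrary to $\dim\mathcal V\geq2$.

Hence $p_r\equiv1$ and $L_{p_r}=d/d\zeta$. By \eqref{engel},
$p_u$ is a polynomial. Suppose that its degree $\ell$ is at
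least three. The operator $L_{p_u}$ sends a non-zero polynomial
of degree $j\neq\ell$ to one of degree exactly $j+\ell-1$. No
multiple of $\ell-1$ equals $\ell$. So $(L_{p_u})^mp_r$ is a
non-zero polynomial of degree $m(\ell-1)$. This contradicts
\eqref{engel} and proves the claim.

\smallskip
Write $p_t(\zeta)=\alpha(t)\zeta^2+2\beta(t)\zeta+\gamma(t)$ for
$t\notin M$. Interpolation at three points of $h(\D)$ shows that
$\alpha,\beta,\gamma$ are locally integrable. Let $A_{s,t}\in
{\sf SL}_2(\C)$ be the locally absolutely continuous solution of
\begin{equation}\label{lin}
\frac{\de A_{s,t}}{\de t}=\begin{pmatrix}\beta(t)&\gamma(t)\\-\alpha(t)&-\beta(t)\end{pmatrix}A_{s,t},\qquad A_{s,s}=I.
\end{equation}
Then $A_{0,t}=A_{s,t}A_{0,s}$. For fixed $z$ and $s$, the
function $\zeta(t):=h(\vp_{s,t}(z))$ solves
$\dot\zeta=p_t(\zeta)$. Set
$\eta(t):=\exp\bigl(-\int_s^t(\alpha\zeta+\beta)\bigr)$. The
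column vector with entries $\zeta\eta$ and $\eta$ solves the
linear system in \eqref{lin}, with initial entries $h(z)$ and
$1$. Regarding $A_{s,t}$ as a M\"obius transformation, we
therefore have
\begin{equation}\label{conj}
h\circ\vp_{s,t}=A_{s,t}\circ h.
\end{equation}

Pull-back by a M\"obius transformation preserves the
three-dimensional space of polynomial vector fields of degree at
most two. By \eqref{P} and \eqref{conj}, the kernel of
$P(A_{s,t}^*)$ in this space contains all the $p_u$, $u\notin
M$, so it has dimension at least two. If $\tr A_{s,t}\neq\pm2$,
then $A_{s,t}$ has distinct eigenvalues $\lambda^{\pm1}$ and is
conjugate to $\zeta\mapsto\lambda^2\zeta$. Then $A_{s,t}^*$ is
diagonalizable, with eigenvalues $\lambda^{-2},1,\lambda^2$, and
consequently $P(\lambda^2)P(\lambda^{-2})=0$. It follows that
$\tr A_{s,t}$ takes only finitely many values. It is continuous
in $t$ and equals $2$ for $t=s$. Hence $\tr A_{s,t}=2$ for all
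$s\leq t$.

Fix $s\leq t$ and put $A:=A_{0,s}$, $B:=A_{s,t}$. The matrices
$A$, $B$ and $BA$ all have trace $2$. If $A\neq I$, choose a
basis in which
$A=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.
The lower left entry of $B$ is then $\tr(BA)-\tr B=0$. So $B$ is
upper triangular, with both diagonal entries equal to $1$. Thus
$AB=BA$ in every case. By \eqref{conj},
$\vp_{0,s}\circ\vp_{s,t}=\vp_{0,t}$. Theorems \ref{revcom} and
\ref{known}.(3) show that $G(z,t)$ is splitting.
\end{proof}

The proof of Theorem \ref{main} is now complete. For families
with a common fixed point in $\D$, and in particular for the
radial Loewner equation, no bound on the length is needed: a
free pair can be found in the family itself. The proof recovers
a word from Taylor coefficients, as is done for superattracting
power series in \cite{JZ} and \cite{Hindes}.

\begin{theorem}\label{radial}
Let $(\vp_{s,t})$ be an evolution family whose elements fix a
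point $\tau\in\D$. If its Herglotz vector field is not
splitting, then $\vp_{0,s}$ and $\vp_{s,t}$ form a free pair for
some $0<s<t$.
\end{theorem}

\begin{proof}
Let $\mu(t):=\vp_{0,t}'(\tau)\neq0$. For $g\in\Un$, let $I_g$ be
the set of those $t$ for which $\vp_{0,t}$ does not commute with
$g$. It is an open subset of $(0,+\infty)$. If it is not empty,
then $\mu(I_g)$ is uncountable. Indeed, let $(t_0,t_1)$ be a
component of $I_g$. If the continuous function $\mu$ were
constant on it, we would have $\vp_{t_0,t}'(\tau)=1$ for
$t_0<t<t_1$. The Schwarz lemma would give
$\vp_{0,t}=\vp_{0,t_0}$, which is impossible since $t_0\notin
I_g$.

By Theorem \ref{known}.(3) and Lemma \ref{cancel},
$I_{\vp_{0,r}}\neq\emptyset$ for some $r$. Choose $s\in
I_{\vp_{0,r}}$ with $\mu(s)$ transcendental. The set
$I_{\vp_{0,s}}$ contains $r$, so it also contains some $t$ with
$\mu(t)$ transcendental over $\Q(\mu(s))$. Exchanging $s$ and
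$t$ if necessary, we assume $s<t$. Then $a:=\vp_{0,s}$ and
$b:=\vp_{s,t}$ do not commute, and their multipliers
$\alpha=\mu(s)$ and $\beta=\mu(t)/\mu(s)$ at $\tau$ are
algebraically independent over $\Q$.

Since $\alpha$ is not a root of unity, there is a formal
coordinate $\zeta$ centered at $\tau$ in which
$a(\zeta)=\alpha\zeta$. In this coordinate $b$ is not linear, so
$b(\zeta)=\beta\zeta(1+c\zeta^k+O(\zeta^{k+1}))$ with $c\neq0$
and $k\geq1$. For a word $w$, with $n,q,e_j$ as above, induction
on the number of letters gives
\[
w(a,b)(\zeta)=\alpha^n\beta^q\zeta\Bigl(1+c\,\zeta^k\sum_{j=1}^q\alpha^{ke_j}\beta^{k(j-1)}+O(\zeta^{k+1})\Bigr).
\]
By algebraic independence, this series determines $n$, $q$ and
$e_1,\ldots,e_q$, and therefore $w$.
\end{proof}

Theorem \ref{revcom} uses only cancellation, so it holds for
evolution families of univalent self-maps of any connected
complex manifold. In contrast, conditions (4), (5) and (6) of
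Theorem \ref{main} no longer imply commutativity in dimension
two.

\begin{example}
The domain $\{(z_1,z_2)\in\C^2:{\sf Im}\,z_1>|z_2|^2\}$ is
biholomorphic to the unit ball. Its automorphisms
\[
H_{\rho,c}(z_1,z_2):=(z_1+\rho+2i\overline{c}z_2+i|c|^2,\ z_2+c),\qquad \rho\in\R,\ c\in\C,
\]
satisfy $H_{\rho,c}\circ H_{\rho',c'}=H_{\rho+\rho'-2{\sf
Im}(\overline{c}c'),\,c+c'}$. They form a group in which all
commutators are central, so any two of them satisfy $xyyx=yxxy$.
Follow the flow $(H_{0,t})$ during the time interval $[0,1]$,
and the flow $(H_{0,it})$ afterwards. The resulting evolution
family lies in this group, and hence satisfies (4), (5) and (6).
However, $\vp_{0,1}=H_{0,1}$ and $\vp_{1,2}=H_{0,i}$ do not
commute.
\end{example}

We have not been able to remove the fixed point from Theorem
\ref{radial}.

\medbreak
{\bf Question:} if a Herglotz vector field in $\D$ is not
splitting, must two elements of its evolution family themselves
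form a free pair?
\medbreak

By Theorem \ref{main}, in a counterexample the shortest
relations between pairs of elements would have unbounded length,
and suitable compositions of two elements would still form a
free pair.

\end{document}
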